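\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\q}{\mathfrak q}
\newcommand{\V}{\mathcal V}
\newcommand{\OAG}{\Omega_{AG}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Characterization of cycle domains via\\ real conormal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fels and Huckleberry proved that, apart from explicit exceptions, the cycle domain of an open orbit of a real form $G$ in a $G^\C$-flag manifold is the Akhiezer--Gindikin domain $\OAG$. We give a short proof which uses only textbook Lie theory and treats Hermitian and non-Hermitian groups together.

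The main step is an inequality which comes from a sum of non-negative terms over the restricted roots. It implies that the cycle attached to any boundary point of $\OAG$ has a real conormal vector. Such a cycle cannot lie in an open orbit.

The same vector produces an entire curve in every $G$-invariant Stein domain which meets the boundary of $\OAG$. This reproves the maximality of $\OAG$ among invariant hyperbolic Stein domains.
\end{abstract}

\section{Introduction}

Let $G^\C$ be a connected complex semisimple Lie group, $G$ a connected non-compact real form and $K$ a maximal compact subgroup of $G$. As in (\cite{FH}), the real Lie algebra $\g$ is taken to be simple; $\g^\C$ need not be. If $D$ is an open $G$-orbit in a flag manifold $Z=G^\C/Q$, then precisely one $K$-orbit $C_0\subset D$ is a complex submanifold (\cite{W1}). It is also a $K^\C$-orbit. Its translates form a homogeneous space $\Omega=G^\C\cdot C_0$, and the Wolf cycle domain $\Omega_W(D)$ is the connected component of $C_0$ in $\{C\in\Omega: C\subset D\}$.

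Put $X:=G^\C/K^\C$, with base point $x_0$. When $\Omega$ is non-compact, it is finitely covered by $X$. In that case $\Omega_W(D)$ is understood to be the component of $x_0$ in $\{h\cdot x_0: h\in G^\C,\ hC_0\subset D\}$.

Three other domains in $X$ enter the discussion. Let $\g=\kk\oplus\p$ be the Cartan decomposition, $\fa\subset\p$ a maximal Abelian subspace, $\Phi$ its root system and $G=KAN$ an associated Iwasawa decomposition. The domain of Akhiezer and Gindikin (\cite{AG}) is
\[
\OAG:=G\exp(i\omega)\cdot x_0,\qquad
\omega:=\{Y\in\fa: |\alpha(Y)|<\pi/2\ \text{ for all }\alpha\in\Phi\}.
\]
Fix a Borel subgroup $B\supset AN$ of $G^\C$. If all $G$-translates of the $B$-invariant hypersurfaces are removed from $X$, the component of $x_0$ in what remains is the Iwasawa domain $\Omega_I$. The Schubert domain $\Omega_S(D)$ is obtained in the same way from those $B$-invariant hypersurfaces which do not meet $\Omega_W(D)$.

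Our purpose is to give simple proofs of the main theorem of Fels and Huckleberry (\cite{FH}) and of the technical result from which they derive it.

\medskip\noindent
{\bf Theorem} (see \ref{main}): {\it If $\Omega$ is non-compact, then $\Omega_W(D)=\Omega_S(D)=\Omega_I=\OAG$. If $\Omega$ is compact, then $\Omega_W(D)$ is a point, or $G$ is Hermitian and $\Omega_W(D)$ is its bounded symmetric domain $\mathcal B$ or the conjugate $\bar{\mathcal B}$.}

\medskip\noindent
{\bf Theorem} (see \ref{brody}): {\it Every $G$-invariant Stein domain in $X$ which is strictly larger than $\OAG$ contains a non-constant entire curve.}

\medskip
We recall the earlier work. The inclusion $\Omega_I\subset\OAG$ is due to Barchini (\cite{Ba}), and $\OAG\subset\Omega_I$ to Huckleberry (\cite{H}). For $\Omega_I\subset\Omega_W(D)$ and $\Omega_W(D)=\Omega_S(D)$ see (\cite{GM}, \cite{HW}). The difficult point is $\Omega_W(D)\subset\OAG$. In (\cite{FH}, see also \cite{FHW}) Jordan decomposition and invariant theory are used to find a dense set of boundary points of $\OAG$ with suitable $SL_2$-slices. This gives the second theorem. The first then requires the Schubert incidence theory of (\cite{HW}), a proof that $\Omega_S(D)$ is hyperbolic, and separate results for Hermitian groups (\cite{W2}, \cite{WZ1}, \cite{WZ2}).

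The work closest to ours is that of Matsuki (\cite{M2}), who gave a proof for non-Hermitian groups without hyperbolicity. He keeps the Jordan decomposition and the reduction to generic boundary points. He then uses closure relations among $K^\C$-orbits and the description of cycle domains by hypersurfaces. His key result (\cite[Theorem 3.2]{M2}) says that at each boundary point the translate of a certain closed $K^\C$-orbit in an auxiliary flag manifold meets the closed $G$-orbit. Theorem \ref{real} below should be regarded as a version of that statement.

The simplification here has two sources. First, Theorem \ref{real} is deduced at all boundary points at once from one elementary estimate (Lemma \ref{estimate}), so that no description of the boundary is needed. Secondly, the vector which it provides is conormal to the cycle (Lemma \ref{conormal}). This replaces the incidence theory, the hyperbolicity and the orbit combinatorics. The earlier inclusions are reproved along the way. The main theorem needs only \S\S\ref{II}, \ref{III} and \ref{V}; the second theorem is proved in \S\ref{IV}.

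\medskip
We now fix the notation. The adjoint action is written $h.W$. Orthogonal complements refer to the Killing form $\kappa$ of $\g^\C$. Conjugation, $\Re$ and $\Im$ in $\g^\C$ refer to $\g$, and a point of $\mathbb P(\g^\C)$ is called {\it real} if it is spanned by an element of $\g$. Let $\tau$ be the complex linear extension of the Cartan involution. Then $|W|^2:=-\kappa(W,\tau\overline W)$ defines a Hermitian norm with $|\kappa(W,W')|\le |W||W'|$.

For $z=h\cdot x_0$ put $\tau_z:=\operatorname{Ad}(h)\,\tau\operatorname{Ad}(h)^{-1}$. This involution depends holomorphically on $z\in X$. Its $(+1)$-eigenspace $\kk_z$ is the isotropy algebra at $z$, and its $(-1)$-eigenspace is $\p_z=\kk_z^\perp$. Besides the theory of $\mathfrak{sl}_2$-triples (\cite[Ch.~VIII, \S11]{Bou}), we use the following standard facts.

\begin{enumerate}
\item[(A)] Let $\fa^+$ be the closed positive chamber. Then $\p=K.\fa^+$ and $G=K\exp(\fa^+)K$ (\cite{Hel}). The root system $\Phi$ is irreducible. Its highest root $\beta$ satisfies $|\alpha|\le\beta$ on $\fa^+$ for all $\alpha\in\Phi$. The coroot $H$ of $\beta$ lies in $\fa^+$, and $\alpha(H)\in\{0,\pm1\}$ for $\alpha\ne\pm\beta$ (\cite[Ch.~VI, \S1.8]{Bou}).

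\item[(B)] The $K^\C$-module $\p^\C$ is irreducible unless $G$ is Hermitian. In that case it is the sum of two irreducible, complex conjugate, Abelian submodules $\p^\pm$, which are the $(\pm i)$-eigenspaces of a central element of $\kk$. The algebras $(\p^\pm)^\perp=\kk^\C+\p^\pm$ are parabolic. In the two corresponding flag manifolds the $G$-orbits of the base points are open; they are $\mathcal B$ and $\bar{\mathcal B}$ (\cite[Ch.~VIII]{Hel}).

\item[(C)] Since $N^\C A^\C\subset B\subset N^\C A^\C Z_{K^\C}(\fa)$, we have $B\cdot x_0=N^\C A^\C\cdot x_0$. This orbit is open by the Iwasawa decomposition. Like every orbit of a solvable linear algebraic group it is affine. Its complement therefore has pure codimension one, and is the union of the $B$-invariant hypersurfaces.
\end{enumerate}

\section{Domains which contain $\OAG$}\label{II}

This section is a condensed form of Matsuki's argument in (\cite{M1}), which adapts a minimum principle from (\cite{H}).

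\subsection{The polar map}

Let $\widehat\omega:=K.\omega$. This is the bounded open set of those $Y\in\p$ for which the eigenvalues of $\ad Y$ lie in $(-\pi/2,\pi/2)$. The image of
\[
\Psi:G\times\widehat\omega\to X,\qquad (g,Y)\mapsto g\exp(iY)\cdot x_0,
\]
is $\OAG$. Translation by $\exp(-iY)$ identifies the tangent space at $y=\exp(iY)\cdot x_0$ with $\p^\C$. The vector field of $W\in\g^\C$ then takes at $y$ the value $(e^{-i\ad Y}W)_{\p^\C}$. By the formula for the differential of $\exp$, for $W\in\g$ and $Y'\in\p$ we have
\begin{equation}\label{dpsi}
d\Psi_{(e,Y)}(W,Y')=\cos(\ad Y)W_\p-i\sin(\ad Y)W_\kk+i\,\frac{\sin(\ad Y)}{\ad Y}\,Y'.
\end{equation}
The operators applied to $W_\p$ and $Y'$ are invertible on $\p$. By $G$-equivariance, $\Psi$ is thus a submersion. In particular $\OAG$ is open and connected.

\subsection{Orbits of parabolic subgroups}

\begin{prop}\label{minimum}
{\bf (Minimum principle)} Let $\mathcal A\subset X$ be closed and $G$-invariant with $x_0\notin\mathcal A$. Suppose that for each $y\in\mathcal A$ there is a parabolic subgroup $Q_y\subset G^\C$ with $Q_y\cdot y\subset\mathcal A$. Then $\mathcal A\cap\OAG=\emptyset$.
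\end{prop}

\begin{proof}
The function $\rho(Y):=-\log\det\cos(\ad Y)$ is smooth and $K$-invariant on $\widehat\omega$, and tends to $+\infty$ at the boundary. If $\mathcal A$ meets $\OAG$, then $\rho$ attains a minimum on $\{Y\in\widehat\omega:\exp(iY)\cdot x_0\in\mathcal A\}$, at some $Y\neq0$.

Write $d\rho_Y=\kappa(\xi,\cdot)$ with $\xi\in\p$. Since $d\rho_Y(Y)=\operatorname{tr}(\ad Y\tan(\ad Y))>0$, we have $\xi\ne0$. Invariance under $K$ gives $\kappa(\xi,[\kk,Y])=0$, that is, $[Y,\xi]=0$. So $\xi$ is orthogonal to the image of $\ad Y$.

Let $y=\exp(iY)\cdot x_0$ and let $W$ belong to the Lie algebra $\q$ of $Q_y$. For small real $s$, lift the curve $\exp(sW)\cdot y\in\mathcal A$ through $\Psi$ to a curve $(g(s),Y(s))$ with $(g(0),Y(0))=(e,Y)$. As $\mathcal A$ is $G$-invariant, $\rho(Y(s))$ is minimal at $s=0$. Pairing \eqref{dpsi} with $\xi$ and taking imaginary parts, we obtain
\[
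\Im\kappa(\xi,W)=\kappa(\xi,Y'(0))=0.
\]
Since $\q$ is a complex subspace, $\xi\in\q^\perp\subset\q$. Hence $\kappa(\xi,\xi)=0$, which is impossible for a non-zero element of $\p$.
\end{proof}

\begin{cor}\label{inclusion}
We have $\OAG\subset\Omega_I\subset B\cdot x_0$. Moreover, $hC_0\subset D$ whenever $h\cdot x_0\in\OAG$.
\end{cor}

\begin{proof}
The set $G\cdot(X\smallsetminus B\cdot x_0)=K\cdot(X\smallsetminus B\cdot x_0)$ is closed and omits $x_0$. It is a union of orbits of conjugates of $B$. The Proposition and (C) give the first statement.

For the second, take $\mathcal A=\{h\cdot x_0:hC_0\not\subset D\}$, which is closed because $C_0$ is compact. If $y=h\cdot x_0$ and $p\in hC_0\smallsetminus D$, then the isotropy group of $p$ in $G^\C$ serves as $Q_y$.
\end{proof}

\section{Boundary properties of $\OAG$}\label{III}

\subsection{Highest weight vectors}

Choose $E$ in the root space $\g_\beta$, normalized so that $[E,F]=H$ for $F:=-\tau E$. Then $(E,H,F)$ is an $\mathfrak{sl}_2$-triple, and its complex span $\mathfrak s$ is $\tau$-stable. We shall work with the nilpotent elements
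\[
V_\pm:=H\pm i(E+F)\in\mathfrak s\cap\p^\C .
\]
Up to scalars they are the Cayley transforms of $E$ and $F$. The next fact is familiar from the Kostant--Sekiguchi correspondence; we include a proof.

\begin{lem}\label{highest}
Each of the lines $\C V_\pm$ is stabilized by a Borel subgroup of $K^\C$.
\end{lem}

\begin{proof}
As $V_-=\overline{V_+}$, it suffices to treat $V_+$. The element $T:=i(F-E)\in i\kk$ satisfies $[T,V_+]=2V_+$. It is conjugate to $H$ in $\mathfrak s$, so by (A) the largest eigenvalue of $\ad T$ is $2$. We claim that the $2$-eigenspace in $\p^\C$ is $\C V_+$. This line is then stable under the sum of the non-negative eigenspaces of $\ad T$ in $\kk^\C$, which is a parabolic subalgebra.

Let $V\in\p^\C$ satisfy $[T,V]=2V$. Then $[V_+,V]=0$, so there is a unique $\mathfrak s$-module map $\psi:\mathfrak s\to\g^\C$ with $\psi(V_+)=V$. Uniqueness gives $\tau\psi\tau=\psi$, and hence $\psi(H)\in\p^\C$. By (A), $\psi(E)\in\g_\beta^\C$. Thus $\psi(H)=[\psi(E),F]$ centralizes $\fa$, and so it lies in $\fa^\C$. It follows that $2\psi(E)=[\psi(H),E]\in\C E$. Therefore $\psi$ is a multiple of the inclusion, and $V\in\C V_+$.
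\end{proof}

Let $\p^\pm$ be the $K^\C$-module generated by $V_\pm$. By the Lemma it is irreducible. For Hermitian $G$ these are the two modules in (B); otherwise $\p^+=\p^-=\p^\C$. The orbit
\[
\V_\pm:=K^\C.[V_\pm]\subset\mathbb P(\p^\pm)
\]
is compact, and consists of all lines in $\p^\pm$ which are stabilized by some Borel subgroup of $K^\C$. For $z=h\cdot x_0$ define
\[
\V(z):=h.(\V_+\cup\V_-)\subset\mathbb P(\p_z).
\]
Since $G^\C\to X$ has local sections, the relation $\ell\in\V(z)$ is closed in $(z,\ell)$.

\subsection{Two estimates}

By (A), each point of $\OAG$ can be written as
\begin{equation}\label{polar}
z=g\exp(iY)\cdot x_0,\qquad g\in G,\quad Y\in\omega\cap\fa^+ .
\end{equation}

\begin{lem}\label{approach}
{\bf (Approach to the boundary)} If points $z_n=g_n\exp(iY_n)\cdot x_0$ of the form \eqref{polar} converge to a boundary point of $\OAG$, then $\beta(Y_n)\to\pi/2$.
\end{lem}

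\begin{proof}
Consider the function $f(x):=\kappa(E,\tau_xE)$ on $X$. It is $N^\C$-invariant because $N^\C$ fixes $E$, and $f(\exp(L)\cdot x)=e^{-2\beta(L)}f(x)$ for $L\in\fa^\C$. Since $f(x_0)=-|E|^2$, it has no zeros on $B\cdot x_0$. By Corollary \ref{inclusion} it has none on $\OAG$.

If the assertion fails, we may assume that the $Y_n$ lie in a compact subset of $\omega$. Write $g_n=k_n\exp(-L_n)k_n'$ with $k_n,k_n'\in K$ and $L_n\in\fa^+$. Then
\[
f(k_n^{-1}\cdot z_n)=e^{2\beta(L_n)}f(k_n'\exp(iY_n)\cdot x_0).
\]
The left side is bounded, and the last factor is bounded away from zero. So $\beta(L_n)$ is bounded, and by (A) so is $L_n$. A subsequence of $(g_n,Y_n)$ then converges in $G\times\omega$. Thus $\lim z_n$ lies in the open set $\OAG$, a contradiction.
\end{proof}

The following inequality is the central point of the paper.

\begin{lem}\label{estimate}
{\bf (Basic estimate)} There is a constant $c$ such that, for all $z,g,Y$ as in \eqref{polar},
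\[
\sin(2\beta(Y))\,|g.(E+F)|^2\le c\,\|\tau_z\|\,|g.H| .
\]
\end{lem}

\begin{proof}
For $y=\exp(iY)\cdot x_0$ we have $\tau_y=\tau e^{-2i\ad Y}$. If $W\in\g$ has root components $W_\alpha$, it follows that
\[
\Im\kappa([H,W],\tau_yW)=\sum_{\alpha\in\Phi}\alpha(H)\sin(2\alpha(Y))\,|W_\alpha|^2 .
\]
Every term is non-negative, because $H$ and $Y$ both lie in $\fa^+$ and $|2\alpha(Y)|<\pi$. Keeping only $\alpha=\pm\beta$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{positive}
\Im\kappa([H,W],\tau_yW)\ \ge\ \frac{2\sin(2\beta(Y))}{|E+F|^2}\,\kappa(E+F,W)^2 .
\end{equation}
Put $P:=g.(E+F)$ and choose $W:=g^{-1}.(\tau P)$. By invariance of $\kappa$ we have $\kappa(E+F,W)^2=|P|^4$, and the left side of \eqref{positive} equals
\[
\Im\kappa([g.H,\tau P],\tau_z\tau P).
\]
This is at most a fixed constant times $\|\tau_z\|\,|g.H|\,|P|^2$. Now divide by $|P|^2$.
\end{proof}

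\subsection{Existence of real points}

\begin{thm}\label{real}
For every boundary point $z$ of $\OAG$ the variety $\V(z)$ contains a real point.
\end{thm}

\begin{proof}
Take $z_n=g_n\exp(iY_n)\cdot x_0\to z$ as in \eqref{polar}, and put $t_n:=\beta(Y_n)$. By Lemma \ref{approach}, $t_n\to\pi/2$. Each of the two vectors
\[
g_n\exp(iY_n).V_\pm=g_n.H\mp\sin t_n\;g_n.(E-F)\pm i\cos t_n\;g_n.(E+F)
\]
spans a point of $\V(z_n)$. Their real parts add up to $2g_n.H$. So one of them, say $U_n$, satisfies $|\Re U_n|\ge|g_n.H|$. Note also that $|g_n.H|^2\ge\kappa(g_n.H,g_n.H)=|H|^2$. Since $\tau_{z_n}\to\tau_z$, Lemma \ref{estimate} yields
\[
\frac{|\Im U_n|^2}{|\Re U_n|^2}
\le\frac{\cos^2t_n\,|g_n.(E+F)|^2}{|g_n.H|^2}
\le\frac{c\,\|\tau_{z_n}\|}{2|H|}\,\cot t_n\longrightarrow0 .
\]
Any limit point of $U_n/|U_n|$ therefore lies in $\g$, and it spans a point of $\V(z)$.
\end{proof}

\begin{cor}\label{iwasawa}
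$\Omega_I=\OAG$.
\end{cor}

\begin{proof}
The domain $\Omega_I$ is connected and contains $\OAG$. So it is enough to show that it contains no boundary point $z$ of $\OAG$.

The Theorem provides a nilpotent element $E'\ne0$ of $\g\cap\p_z$. Choose $g\in G$ with $g.E'\in\mathfrak n$, by conjugating the neutral element of a real $\mathfrak{sl}_2$-triple for $E'$ into $\fa^+$. Then $g.E'$ is orthogonal to $\fa^\C+\mathfrak n^\C+\kk_{g\cdot z}$, so the $N^\C A^\C$-orbit of $g\cdot z$ is not open. By (C), $g\cdot z$ lies on a $B$-invariant hypersurface, and hence $z\notin\Omega_I$.
\end{proof}

\section{Entire curves}\label{IV}

As in (\cite{FH}), the entire curve will come from a Hartogs phenomenon. In place of an $SL_2$-slice we use a scaling argument on a tube domain. For related unipotent coordinates see (\cite{KO}), and for the use of tube domains in studying invariant Stein domains see (\cite{GI}).

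\subsection{A normal form}

\begin{lem}\label{normal}
Suppose that $\V(z)$ contains a real point. Then there are $x\in X$ and $H',F',S_1,S_2\in\g$ such that
\begin{enumerate}
\item $[H',F']=-2F'$, $\ [H',S_j]=jS_j$ and $[S_1,S_2]=0$;
\item $H'\in\kk_x$ and $F'\notin\kk_x$;
\item $\exp(iS_1+iS_2)\cdot x\in G\cdot z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E'\in\g$ span the real point, and complete it to an $\mathfrak{sl}_2$-triple $(E',H',F')$ in $\g$. All non-zero nilpotent elements of $\mathfrak s$ are conjugate, so $E'$ is $G^\C$-conjugate to $E$. Hence $H'$ is conjugate to $H$. By (A), the eigenspaces $\g_j$ of $\ad H'$ vanish for $|j|>2$. In particular $\g_2$ is central in $\g_1+\g_2$.

Since $\tau_zE'=-E'$, the elements $(E',\tau_zH',-\tau_zF')$ also form an $\mathfrak{sl}_2$-triple. Thus $\tau_zH'-H'$ lies in both the kernel and the image of $\ad E'$, and therefore in $\g_1^\C+\g_2^\C$. So there is $W=W_1+W_2$, with $W_j\in\g_j^\C$, such that
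\[
\exp(W).H'=H'-W_1-2W_2=\tfrac12(H'+\tau_zH')\in\kk_z .
\]
Put $x:=\exp(-W)\cdot z$. Then $H'\in\kk_x$. As $\exp(W)$ fixes $E'$, we also have $E'\in\p_x$. Since $\kappa(E',F')\ne0$, this shows that $F'\notin\kk_x$. Finally,
\[
\exp(-\Re W)\exp(W)=\exp\bigl(i\Im W-\tfrac i2[\Re W,\Im W]\bigr),
\]
and the right side has the form $\exp(iS_1+iS_2)$ with $S_j\in\g_j$.
\end{proof}

\subsection{Invariant Stein domains}

Three classical facts are needed (\cite[\S\S2.5--2.6]{Ho}, \cite[Ch.~I, \S\S5, 7]{De}).
\begin{itemize}
\item A connected Stein tube $\R^m+i\Gamma$ has a convex base $\Gamma$.
\item A plurisubharmonic function on such a tube which depends only on the imaginary part is either identically $-\infty$, or finite and convex.
\item If $\Delta\subset\C^m$ is a Stein open set and $v\in\C^m$, let $R(a)$ be the supremum of the $r$ with $a+\zeta v\in\Delta$ for all $|\zeta|<r$. Then $-\log R$ is plurisubharmonic on $\Delta$, the constant $-\infty$ being allowed.
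\end{itemize}

\begin{thm}\label{brody}
Let $\widehat\Omega\subset X$ be a $G$-invariant Stein domain which properly contains $\OAG$. Then there is a non-constant holomorphic map $\C\to\widehat\Omega$. In particular $\widehat\Omega$ is neither Brody nor Kobayashi hyperbolic.
\end{thm}

\begin{proof}
Being connected, $\widehat\Omega$ contains a boundary point $z$ of $\OAG$. By Theorem \ref{real}, Lemma \ref{normal} applies to $z$. Define
\[
\varphi:\C^3\to X,\qquad \varphi(w_1,w_2,\zeta):=\exp(w_1S_1+w_2S_2)\exp(\zeta F')\cdot x .
\]
The open set $\Delta:=\varphi^{-1}(\widehat\Omega)$ contains $(i,i,0)$. It is Stein, because the graph of $\varphi|_\Delta$ is a closed submanifold of $\C^3\times\widehat\Omega$. It is invariant under real translations of $w=(w_1,w_2)$. Since $\exp((\log s)H')\in G$ fixes $x$, it is also invariant under
\begin{equation}\label{scaling}
(w_1,w_2,\zeta)\mapsto(sw_1,s^2w_2,s^{-2}\zeta),\qquad s>0.
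\end{equation}

The component of $(i,i)$ in $\{w:(w,0)\in\Delta\}$ is a Stein tube $\R^2+i\Gamma$. Its convex base contains $(s,s^2)$ for every $s>0$. For $w$ in this tube let $R(w)\in(0,\infty]$ be the radius of the largest disk about $0$ in $\{\zeta:(w,\zeta)\in\Delta\}$.

If $R\not\equiv\infty$, then $-\log R$ is a finite convex function of $\Im w\in\Gamma$. It is thus bounded below by an affine function. This is impossible, because \eqref{scaling} gives
\[
-\log R(is,is^2)=2\log s-\log R(i,i)\longrightarrow-\infty\qquad(s\to0).
\]
Hence $\zeta\mapsto\varphi(i,i,\zeta)$ maps all of $\C$ into $\widehat\Omega$. It is non-constant because $F'\notin\kk_x$.
\end{proof}

\section{Conormal vectors and the characterization of cycle domains}\label{V}

\subsection{Conormal spaces of the base cycle}

For $p\in Z$ let $\q_p$ be the isotropy algebra in $\g^\C$. Let $J\supset K^\C$ be the stabilizer of $C_0$. It is an algebraic subgroup, and $\Omega=G^\C/J$. Its Lie algebra consists of the fields which are everywhere tangent to $C_0$. Therefore
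\begin{equation}\label{stabilizer}
\mathfrak j=\bigcap_{p\in C_0}(\kk^\C+\q_p),\qquad
\mathfrak j^\perp=\sum_{p\in C_0}(\p^\C\cap\q_p^\perp).
\end{equation}
The summands on the right are the conormal spaces of $C_0$.

\begin{lem}\label{conormal}
{\bf (Real conormal vectors)} Let $\varepsilon\in\{+,-\}$ be such that $\p^\varepsilon\subset\mathfrak j^\perp$. If $h\in G^\C$ and $h.\V_\varepsilon$ contains a real point, then $hC_0\not\subset D$.
\end{lem}

\begin{proof}
Since $C_0$ is a compact $K^\C$-orbit, each $p\in C_0$ is fixed by a Borel subgroup of $K^\C$. This subgroup stabilizes $\p^\C\cap\q_p^\perp$. Its Lie algebra contains the center of $\kk$, so by (B) the conormal space is the sum of its intersections with $\p^+$ and $\p^-$. The hypothesis and \eqref{stabilizer} now give $\p^\varepsilon\cap\q_p^\perp\ne0$ for some $p\in C_0$.

By Lie's theorem the Borel subgroup stabilizes a line in $\p^\varepsilon\cap\q_p^\perp$, and this line is a point of $\V_\varepsilon$. As $K^\C$ is transitive on $\V_\varepsilon$, every line in $h.\V_\varepsilon$ is contained in $\q_{p'}^\perp$ for some $p'\in hC_0$.

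Apply this to the line spanned by $E'\in\g$. The non-zero real functional $\Im\kappa(E',\cdot)$ on $\g^\C$ then vanishes on $\g+\q_{p'}$. So the orbit $G\cdot p'$ is not open, and $p'\notin D$.
\end{proof}

\subsection{Description of the cycle domains}

\begin{thm}\label{main}
Let $D$ be an open $G$-orbit in a flag manifold $Z=G^\C/Q$. If $\Omega$ is non-compact, then in $G^\C/K^\C$
\[
\Omega_W(D)=\Omega_S(D)=\Omega_I=\OAG .
\]
If $\Omega$ is compact, then $\Omega_W(D)$ is a point, or $G$ is Hermitian and $\Omega_W(D)$ is $\mathcal B$ or $\bar{\mathcal B}$.
\end{thm}

\begin{proof}
The space $\mathfrak j^\perp$ is a $K^\C$-submodule of $\p^\C$. By (B) there are three cases.

\smallskip\noindent
{\it Case 1: $\mathfrak j^\perp=\p^\C$.} Here $\mathfrak j=\kk^\C$, so $\Omega$ is finitely covered by $X$ and is non-compact. By Corollary \ref{inclusion}, $\OAG\subset\Omega_W(D)$.

Let $z=h\cdot x_0$ be a boundary point of $\OAG$. By Theorem \ref{real}, one of $h.\V_+$ and $h.\V_-$ contains a real point. Lemma \ref{conormal} gives $hC_0\not\subset D$, so $z\notin\Omega_W(D)$. Since $\Omega_W(D)$ is connected, it equals $\OAG$.

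By Corollary \ref{iwasawa} it also equals $\Omega_I$. In particular it meets no $B$-invariant hypersurface, and so $\Omega_S(D)=\Omega_I$ by definition.

\smallskip\noindent
{\it Case 2: $\mathfrak j^\perp=0$.} Here $J=G^\C$, and $\Omega=\Omega_W(D)$ is a point.

\smallskip\noindent
{\it Case 3: $G$ is Hermitian and $\mathfrak j^\perp=\p^\varepsilon$.} Here $J$ is the parabolic subgroup $K^\C\exp(\p^\varepsilon)$, and $\Omega$ is compact. The open orbit $G\cdot C_0\subset\Omega$ is $\mathcal B$ or $\bar{\mathcal B}$, and it lies in $\Omega_W(D)$. It remains to show that a boundary point $hC_0$ of this orbit is not a cycle in $D$.

Write $hC_0=\lim g_nC_0$, where $g_n=k_n\exp(L_n)$ with $L_n\in\fa^+$ and $k_n\to k$ in $K$. No subsequence of $L_n$ is bounded, so $\beta(L_n)\to\infty$. Consequently
\[
g_n.[V_\varepsilon]=k_n.\bigl[H+\varepsilon i\,(e^{\beta(L_n)}E+e^{-\beta(L_n)}F)\bigr]\longrightarrow[k.E].
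\]
Since $\p^\varepsilon$ is Abelian, $J$ preserves $\V_\varepsilon$. As $g_nJ\to hJ$, the real point $[k.E]$ therefore belongs to $h.\V_\varepsilon$. Lemma \ref{conormal} gives $hC_0\not\subset D$.
\end{proof}

\end{document}
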